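\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem*{teoA}{Theorem 1}
\newtheorem*{teoB}{Theorem 2}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\p}{\mathfrak p}
\newcommand{\pb}{\overline{\mathfrak p}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fr}{\mathrm{Fr}}
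\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ES}{\mathrm{ES}}

\begin{document}

\title[Heegner classes, Kummer theory and Selmer groups]{Heegner classes, Kummer theory and Selmer groups\\ in a quaternionic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Castella and Hsieh, Magrone obtained vanishing and one-dimensionality theorems for the Selmer groups of anticyclotomic twists of a newform, under a generalized Heegner hypothesis. We give short proofs of both. The main point is that, on a Serre--Tate disc of a Shimura curve, the \'etale class of an ordinary newform is the Kummer class of a Coleman power series, whose logarithmic derivative is the form. This replaces the $p$-adic $L$-function, the $p$-adic Gross--Zagier formula and the big logarithm map. We also choose Kolyvagin primes so that the descent has no error terms.
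\end{abstract}

\maketitle

\section{Introduction}

Let $f\in S_k^{\mathrm{new}}(\Gamma_0(N))$ be a newform of weight $k=2r+2\geq4$, and let $V_f$ be its Galois representation over a finite extension $F$ of $\Q_p$. Given an imaginary quadratic field $K$ and an anticyclotomic character $\chi$ of $G_K$, put
\[
V_{f,\chi}:=V_f(k/2)\otimes\chi .
\]
Bloch and Kato predict that the dimension of $\Sel(K,V_{f,\chi})$ is the order of vanishing of $L(f,\chi,s)$ at $s=k/2$.

When all primes dividing $N$ split in $K$ and $f$ is $p$-ordinary, Castella and Hsieh \cite{CH} proved the rank zero case of this prediction. They use the generalized Heegner cycles of Bertolini, Darmon and Prasanna \cite{BDP}. Magrone \cite{M} carried their argument over to Shimura curves by means of the work of Brooks \cite{Br}. In both papers the $L$-value is reached indirectly. One builds a $p$-adic $L$-function, computes Abel--Jacobi images by Coleman integration, and transports the result to the critical range with Perrin-Riou's logarithm. The interpolation formula that this requires is stated in \cite[\S4.7]{M}, with its proof postponed. Castella and Do \cite{CD} gave another proof, under further hypotheses, which rests on the reciprocity law for diagonal cycles.

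\subsubsection*{The quaternionic setting: an approach through Kummer theory}

The form $f$ defines a class in the first \'etale cohomology group of a Shimura curve over $\Q$. This class can be evaluated at any point, and its values at CM points are Heegner classes. We evaluate it on a whole Serre--Tate disc. An elementary lemma on norms shows that the result is the Kummer class of a unit power series $g$, and the Hodge--Tate decomposition identifies $\dlog g$ with $f$. Thus $g$ is the Coleman power series of the Heegner classes of $p$-power conductor, and the Taylor coefficients of $\dlog g$ add up to Waldspurger periods. It follows that a twisted Heegner class is non-zero at $p$ whenever the $L$-value is non-zero.

The proof of the vanishing theorem therefore involves no algebraic cycles, $p$-adic integration, $p$-adic $L$-function or big logarithm, and it needs only the qualitative form of Waldspurger's theorem. The descent uses one Kolyvagin prime at a time. We choose that prime so that all bad places split in the auxiliary extension, which makes the local conditions on derivative classes automatic.

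Several ideas are borrowed. The overall plan, which is to twist Heegner classes \`a la Soul\'e and then apply Kolyvagin's method, is that of \cite{CH}. Heegner classes are treated as values of a Hecke-equivariant object in \cite{YZZ}, and they are interpolated cohomologically in \cite{JLZ}. The link between ordinary cohomology and logarithmic differentials on Igusa curves goes back to Mazur--Wiles and Ohta, and our local argument imitates that of Coates--Wiles and Coleman \cite{Co}. Lemma \ref{parameter} is a form of the Shimura--Katz comparison of differential operators (see \cite{Mo}), proved by Shimura's device of using the stabilizer of a CM point. Unspecified test vectors are used as in \cite{LZZ}. That one Kolyvagin prime suffices when $\chi^2\neq1$ is an idea of Bertolini and Darmon \cite{BD}. Splitting conditions in Kummer extensions, and derivatives taken modulo the square of an augmentation ideal, are familiar from the work of Thaine, Rubin, Darmon and Mazur--Rubin. Finally, Burungale and Sangiovanni Vincentelli \cite{BS} also prove a reciprocity law by restricting to a disc, without a $p$-adic $L$-function, for a different Euler system and a different range of characters.

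\subsubsection*{Main results}

Throughout, $\chi:\Gal(K_{c_0p^\infty}/K)\to\OO_F^\times$ is a locally algebraic anticyclotomic character, where $K_{c_0p^\infty}$ is the union of the ring class fields of conductors $c_0p^n$. We assume that:
\begin{enumerate}
\item $p\nmid 2N$, and $p=\p\pb$ splits in $K$;
\item $c_0$ is prime to $pN$;
\item $N=N^+N^-$, where the primes dividing $N^+$ split in $K$, and $N^-$ is a square-free product of an even number of inert primes.
\end{enumerate}
The following are Theorems 1 and 2 of \cite{M}. We do not need the conditions imposed there on $\phi(N^+)$ and on the discriminant of $K$.

\begin{teoA}
If $f$ is $p$-ordinary and $L(f,\chi,k/2)\neq0$, then $\Sel(K,V_{f,\chi})=0$.
\end{teoA}

When the sign $\epsilon(V_{f,\chi})$ of the functional equation is $-1$, generalized Heegner cycles give a class $z_\chi\in H^1(K,V_{f,\chi})$, recalled in \S\ref{cycles}.

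\begin{teoB}
If $\epsilon(V_{f,\chi})=-1$ and $z_\chi\neq0$, then $\Sel(K,V_{f,\chi})=F\cdot z_\chi$.
\end{teoB}

In \S2 we introduce the class attached to $f$, and in \S3 we compute it on a Serre--Tate disc. In \S4 we express the non-vanishing of the $L$-value through Taylor coefficients. The Euler system is built in \S5. The reciprocity law and the descent are in \S6. No result of \cite{CH} or \cite{M} is used.

\subsubsection*{Notation}

We fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, the second inducing $\p$, and a compatible isomorphism $\C\cong\C_p$. We write $\tau$ for complex conjugation, $(\zeta_n)$ for a compatible system of primitive $p^n$-th roots of unity, and $\cyc$ for the cyclotomic character, of Hodge--Tate weight $1$. Put $\OO=\OO_F$ and $V=V_f(k/2)$. Let $T\subset V$ be a stable lattice, with its alternating pairing $\langle\,,\rangle:T\times T\to\OO(1)$. For $\ell\nmid Np$, an arithmetic Frobenius has characteristic polynomial $X^2-a_\ell X+\ell$ on $V$, where $a_\ell:=\ell^{-r}a_\ell(f)$.

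\section{Shimura curves, CM points and modular forms}

\subsection{Galois representations}

We use three standard facts.

\smallskip
(V1) \emph{$V|_{G_K}$ is absolutely irreducible, and $V\otimes\chi\cong V\otimes\chi^{-1}$ only if $\chi^2=1$.} By Ribet \cite[\S\S3--4]{Ri}, $V$ is absolutely irreducible on an open subgroup unless $f$ has CM by a field $K'$ and the subgroup lies in $G_{K'}$. The discriminant of such a $K'$ divides $N$, so $KK'/K$ is ramified at a prime dividing $N$. In particular $K'\neq K$. If $\chi^2\neq1$ and $V\otimes\chi^2\cong V$, then $\chi^2$ is quadratic and cuts out $KK'$, whereas $\chi$ is unramified at $N$.

\smallskip
(V2) \emph{$V\otimes\chi^{\pm1}$ is pure of weight $-1$ at every finite place $v$} (Deligne, Carayol, Scholl). Hence $H^1(K_v,V\otimes\chi^{\pm1})=0$ for $v\nmid p$. For $v\mid p$, no subquotient is isomorphic to $F$ or $F(1)$, and $\dim H^1_f$ is the number of positive Hodge--Tate weights.

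\smallskip
(V3) \emph{If $f$ is $p$-ordinary, there is a $G_{\Q_p}$-stable line $V^+\subset V$ such that inertia acts on $V^+$ by $\cyc^{r+1}$ and on $V/V^+$ by $\cyc^{-r}$} \cite[Theorem 2.1.4]{Wi}. In this case we put $T^+=T\cap V^+$, and we let $\alpha\in\OO^\times$ be the unit root of $X^2-a_p(f)X+p^{k-1}$.

\subsection{Shimura curves and CM points}

Let $B\supset K$ be the indefinite quaternion algebra of discriminant $N^-$, possibly split. Put $\bG=\hat B^\times/\hat\Q^\times$ and $\bT=\hat K^\times/\hat\Q^\times$. A superscript $p$ denotes the part away from $p$. For a neat compact open subgroup $U\subset\bG$, let $X_U/\Q$ be the Shimura curve of level $U$. The group $\bG$ acts on the right on $X=\varprojlim X_U$, and $X(\C)=B^\times\backslash(\mathcal H^\pm\times\bG)$.

Identify $B_p$ with $M_2(\Q_p)$ in such a way that $K_p$ is diagonal, and write $\diag(a_1,a_2)$ for the $p$-component of $a\in\hat K^\times$. Up to isogeny and the action of the centre, a point of $X$ is an abelian surface with quaternionic multiplication and full level structure. An idempotent of $M_2(\Z_p)$ cuts out a $p$-divisible group of height two. The level structure at $p$ is a basis $(e_1,e_2)$ of its Tate module, on which $\bG$ acts by change of basis.

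Let $P=[z_0,1]$, where $z_0$ is fixed by $K^\times$. At $\p$, the $p$-divisible group of $P$ is the product of a multiplicative and an \'etale group. We arrange that $e_1$ spans the multiplicative part. Shimura's reciprocity law reads $\sigma P=P\rho(\sigma)$, where $\rho:G_K\twoheadrightarrow K^\times\backslash\bT$ comes from the reciprocity map or its inverse. On the inertia group at $\p$ we have $\rho=\diag(\cyc,1)$. Write $\chi=\hat\chi\circ\rho$, and define an integer $j$ and a finite order character $\varepsilon$ by
\[
\hat\chi(\diag(a,1))=a^j\varepsilon(a)\qquad(a\in\Z_p^\times).
\]
The infinity type of $\chi$ is $\pm(j,-j)$. Replacing $\chi$ by $\chi^{-1}$ changes the sign of $j$. It preserves the $L$-function, and $\tau$ identifies the two Selmer groups.

\subsection{The class attached to $f$}

The representation $L=\Sym^{2r}(\Z_p^2)\otimes\det^{-r}$ defines a lisse sheaf on $X_U$ when $U_p\subset\PGL_2(\Z_p)$. Since $r\geq1$, it has no geometric invariants. Hence
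\[
\Pi:=\varinjlim_UH^1(X_U,L\otimes V)=\varinjlim_U\bigl(H^1(X_{U,\overline\Q},L)\otimes V\bigr)^{G_\Q}.
\]
By the theorems of Eichler--Shimura, Deligne and Jacquet--Langlands, $\Pi\otimes_F\C$ is the finite part of the automorphic representation $\pi$ of $B^\times/\Q^\times$ attached to $f$. We write $\Pi=\Pi^p\otimes\Pi_p$.

Let $\varphi\in\Pi$ have level $U$, and let $S\ni p$ be a large finite set of primes. A multiple of $\varphi$ comes from a class with coefficients in $L\otimes T$ on the smooth model of $X_U$ over $\Z[1/S]$. The torsion of this cohomology group is finite. After one more multiplication, the integral class therefore satisfies exactly the Hecke eigenvalue equations of $\varphi$. We always scale $\varphi$ in this way.

Let $x$ be a point of $X$ whose image in $X_U$ is defined over a field, or a connected ring, $A$. The Galois group of $A$ acts by $\sigma x=xh_\sigma$ with $h_\sigma\in U$. Pull-back gives a class
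\[
\varphi(x)\in H^1(A,L\otimes T),
\]
where $\sigma$ acts on $L$ through $h_\sigma$. The action of $\bG$ satisfies $(g\varphi)(x)=g_p\varphi(xg)$. Suppose that the $h_\sigma$ permute $UgU/U$ transitively, and let $A'/A$ correspond to the stabilizer of $gU$. As Hecke operators are traces,
\begin{equation}\label{hecke}
\Cor_{A'/A}\bigl(g_p\varphi(xg)\bigr)=([UgU]\varphi)(x).
\end{equation}

Put $d=\diag(p,1)$ and $u_b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ in $\bG_p$. Let $\ev:L\to\Z_p$ be the coefficient of $e_2^{2r}$. It transforms by $a^{-r}$ under $\left(\begin{smallmatrix}a&*\\0&1\end{smallmatrix}\right)$. When the $h_\sigma$ are upper triangular at $p$, we set $\varphi[x]:=\ev(\varphi(x))$. If $f$ is ordinary, let $\varphi_\alpha\in\Pi_p$ be a non-zero Iwahori-fixed vector with $p^r\sum_{b\bmod p}u_bd\,\varphi_\alpha=\alpha\varphi_\alpha$. The operator $p^rd$ preserves both $L$ and $\ev$. So, for $\varphi=\varphi^p\otimes\varphi_\alpha$ and $U_p$ the Iwahori subgroup, \eqref{hecke} gives
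\begin{equation}\label{up}
\Cor_{A'/A}\varphi[xd]=\alpha\,\varphi[x].
\end{equation}

\subsection{Modular forms}

Modular forms of weight $k$ with trivial central character are sections of $\Omega^{k/2}$, where $\Omega$ is the sheaf of differentials. Let $\varphi\mapsto F_\varphi$ be an equivariant identification of $\Pi\otimes_F\C$ with the forms that belong to $\pi$.

Work over $\C_p$, trivializing Tate twists by $(\zeta_n)$. The Hodge--Tate map and the Kodaira--Spencer isomorphism give a map of pro-\'etale sheaves $L\to\Omega^r\otimes\hat\OO$. On any smooth rigid curve there is a natural map $H^1(\hat\OO)\to H^0(\Omega)$, and it sends the Kummer class of a unit $g$ to $\pm\dlog g$ \cite[\S3.3]{Sc}. Together these give
\[
\ES:H^1(X_{U,\C_p},L)\otimes\C_p\longrightarrow H^0(X_{U,\C_p},\Omega^{k/2}).
\]

\begin{teor}[Hodge--Tate decomposition]\label{faltings}
The maps $\ES$ are $\bG$-equivariant, and their image contains all cusp forms.
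\end{teor}

For modular curves this is \cite[Theorem 6]{Fa}; see also \cite[Theorem 4.1.1]{RC}. For compact curves see \cite[\S\S4--5]{CHJ}. In the compact case one can also argue directly. By the primitive comparison theorem the source is $H^1(L\otimes\hat\OO)$. The obstruction to surjectivity lies in $H^2$ of the kernel of $L\otimes\hat\OO\to\Omega^r\otimes\hat\OO$, and none of the Hodge--Tate weights of this group is that of the target.

By multiplicity one, there is therefore a \emph{non-zero} vector $v_0\in V\otimes_F\C_p$ with
\begin{equation}\label{es}
\ES(\varphi)=F_\varphi\otimes v_0\qquad\text{for all }\varphi\in\Pi .
\end{equation}

\section{Deformation theory and Kummer classes}

\subsection{The Serre--Tate disc}

Put $\W=W(\overline{\mathbb F}_p)$ and $E=\W[1/p]$, so that $G_E$ is the inertia group at $\p$. Put $E_n=E(\zeta_n)$. By Serre--Tate theory \cite[\S2]{Ka}, the reduction of $P$ has universal deformation ring $\W[[t-1]]$. The point $P$ is $t=1$, and the Tate module of the universal $p$-divisible group is the Kummer extension of $\Z_p$ by $\Z_p(1)$ attached to $t$. Moreover, the Kodaira--Spencer map sends the square of the canonical differential to $\dlog t$ \cite[Theorem 3.7.1]{Ka}.

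Choose compatible roots $t_n=t^{1/p^n}$, and put $R_n=\W[[t_n-1]]$, with maximal ideal $\m_n$. We obtain a point $x$ of $X$ over the universal cover of $R_0[1/p]$ such that
\begin{equation}\label{kummer}
\sigma x=x\begin{pmatrix}\cyc(\sigma)&b_\sigma\\0&1\end{pmatrix},\qquad\text{where }\sigma t_n=\zeta_n^{b_\sigma}t_n .
\end{equation}
It specializes to $P$ at $(t_n)=(1)$, and hence to $Pu_b$ at $(t_n)=(\zeta_n^b)$. The image of $xd^n$ at Iwahori level is defined over $R_n[1/p]$.

The complex uniformization gives another parameter at $P$, namely $w=(z-z_0)/(z-\bar z_0)$.

\begin{lem}\label{parameter}
As a formal parameter at $P$, $w$ is a constant multiple of $\log t$. Translation by $a\in K^\times$ multiplies it by $a_2/a_1$.
\end{lem}

\begin{proof}
Translation by $a$ fixes $P$ and multiplies $w$ by $(a_2/a_1)^{\pm1}$, with a sign independent of $a$. Take $a$ to be a unit at $p$ such that $a_2/a_1$ is not a root of unity. Then $xa$ is another deformation of the reduction of $P$. Conjugating the matrix in \eqref{kummer} by $a$ shows that its parameter is $t^{a_2/a_1}$. So $w$ and $\log t$ both linearize the same formal automorphism, whose multiplier $a_2/a_1$ is not a root of unity. Such a parameter is unique up to a scalar.
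\end{proof}

Define functionals $\beta_i$ on $\Pi\otimes_F\C$ by the expansion at $P$
\[
F_\varphi=\sum_{i\geq0}\beta_i(\varphi)\,w^i\,(dw)^{k/2}.
\]
By the lemma, $\beta_i(a\varphi)=(a_2/a_1)^{i+k/2}\beta_i(\varphi)$ for $a\in K^\times$.

\subsection{Norm-compatible sequences}

Fix a topological generator $\gamma$ of $\Z_p^\times$.

\begin{lem}\label{norms}
Let $q=p^M$ and $R_n'=R_n[\zeta_M]$, and let $\varpi$ be a uniformizer of $\W[\zeta_M]$.
\begin{enumerate}
\item A norm-compatible sequence in the groups $H^1(R'_n[1/p],\mu_q)$, $n\geq0$, consists of Kummer classes of units, and it is determined by its reduction modulo $\varpi$.
\item A norm-compatible sequence in the groups $H^1(R_n[1/p],(\Z/q)(i))$ is killed by $(\gamma^i-1)(\gamma^{i-1}-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $R_n'$ is factorial, the group in question is $\varpi^\Z\times R_n'^\times$ modulo $q$-th powers. The norm of $\varpi$ is $\varpi^p$, so a compatible sequence is represented by units. The trace from $R'_{n+1}$ to $R'_n$ is divisible by $p$. Hence the norm maps $1+\varpi^aR'_{n+1}$ into $1+\varpi^{a+1}R'_n$ for $a\geq1$. A compatible sequence with trivial reduction is thus represented in $1+\varpi^aR_n'$ for every $a$, and so it is trivial.

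(2) The group $\Gal(E_M/E)$ acts trivially modulo $\varpi$, so it fixes the sequences in (1). Restrict the given sequence to $R'_n[1/p]$. The result is Galois invariant and is the $(i-1)$-st Tate twist of a sequence as in (1), so it is killed by $\gamma^{i-1}-1$. The kernel of restriction is $H^1(\Gal(E_M/E),(\Z/q)(i))$, which is killed by $\gamma^i-1$.
\end{proof}

Let $g_n\in1+\m_n$ be norm-compatible, and let $\Phi$ denote Frobenius acting on coefficients. Modulo $p$ the norm is the $p$-th power map. Hence the sequences of power series $(g_{n+1}^\Phi)_n$ and $(g_n)_n$ have the same reduction, and they are equal by Lemma \ref{norms}(1). So $g_n=g_0^{\Phi^{-n}}$, and Coleman's theorem \cite[Theorem A]{Co} takes the following form.

\begin{teor}[Coleman]\label{coleman}
The map $(g_n)\mapsto(g_n(\zeta_n))_{n\geq1}$ is a bijection from norm-compatible sequences in the groups $1+\m_n$ to norm-compatible sequences of principal units of the fields $E_n$. The action of $\gamma\in\Gal(\bigcup E_n/E)$ corresponds to $t_n\mapsto t_n^\gamma$.
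\end{teor}

\subsection{The power series attached to $f$}

Write $\theta=t_n\,d/dt_n$ on $R_n$. We extend $\dlog$ to $(1+\m_n)\otimes_{\Z_p}\OO$ by linearity, using $\OO\subset\C_p$.

\begin{prop}\label{disc}
Let $f$ be $p$-ordinary and let $\varphi=\varphi^p\otimes\varphi_\alpha$. After multiplying $\varphi$ by a power of $p$, the following hold.
\begin{enumerate}
\item There is a norm-compatible sequence $g_n\in(1+\m_n)\otimes_{\Z_p}\OO$ such that $\alpha^{-n}\varphi[xd^n]$ is the image of the Kummer class of $g_n$ under $\OO(1)\cong T^+(-r)\subset T(-r)$.
\item For $n,i\geq0$ there is a constant $C$ such that
\[
\beta_i(u_bd^n\varphi)=C\cdot(\theta^{i+1}\log g_n)(\zeta_n^b)\qquad\text{for all }b\in\Z .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{kummer} and \eqref{up}, the classes $\alpha^{-n}\varphi[xd^n]\in H^1(R_n[1/p],T(-r))$ are norm-compatible. By (V3), $T(-r)$ is an extension of $\OO(-2r)$ by $\OO(1)$ as a $G_E$-module. Since $-2r\neq0,1$, Lemma \ref{norms}(2) shows that a fixed power of $p$ kills the images of our classes in the cohomology of $\OO(-2r)$. After scaling, they lift to $\OO(1)$. The lifts are unique because $\OO(-2r)$ has no invariants, so they are norm-compatible. Finally,
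\[
H^1(R_n[1/p],\Z_p(1))=p^{\Z_p}\times(1+\m_n),
\]
and norm-compatibility kills the first component.

(2) The point $xd^n$ maps the open disc $|t_n-1|<1$ to $X_{U,\C_p}$. On this disc the Hodge--Tate map kills the multiplicative part. So $L\to\Omega^r\otimes\hat\OO$ is $\ev$ times a constant multiple of $(\dlog t)^r$. By (1), $\ES(\varphi)$ pulls back to $\dlog g_n\cdot(\dlog t)^r$ times a constant vector. As $v_0\neq0$ in \eqref{es}, the pull-back of $F_\varphi$ is $C'(\theta\log g_n)(\dlog t)^{k/2}$ for some constant $C'$.

Near $t_n=\zeta_n^b$, our map is the translate by $u_bd^n$ of the formal neighbourhood of $P$, by \eqref{kummer}. The expansion of $F_{u_bd^n\varphi}$ at $P$ is therefore
\[
C'\cdot(\theta\log g_n)\bigl(\zeta_n^b\exp(p^{-n}\log t)\bigr)\,(\dlog t)^{k/2}.
\]
Take the coefficient of $(\log t)^i$ and apply Lemma \ref{parameter}.
\end{proof}

\section{Toric periods}

\subsection{Waldspurger's theorem}

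The smooth character $\chi_0(a)=\hat\chi(a)(a_2/a_1)^j$ of $\bT$ is the finite part of a unitary Hecke character $\omega$ of $K$, trivial on $\mathbb A_\Q^\times$, with $L(f,\omega,s)=L(f,\chi,s)$. We use the following form of the results of Waldspurger, Tunnell and Saito; see \cite{Wa} and \cite[\S1.4]{YZZ}.

\begin{teor}\label{wald}
For each place $v$ of $\Q$ there is exactly one quaternion algebra $B'_v\supset K_v$ such that the local component of $f$ transfers to $B_v'^\times$ and has a non-zero $(K_v^\times,\omega_v)$-equivariant functional. The sign $\epsilon(V_{f,\chi})$ is $+1$ if and only if an even number of the $B_v'$ are division algebras. If $L(f,\chi,k/2)\neq0$, then integration against $\omega^{-1}$ over $K^\times\mathbb A_\Q^\times\backslash\mathbb A_K^\times$ is non-zero on the transfer of $f$ to the global algebra $B'$.
\end{teor}

At a prime not dividing $N^-$, either $K_v$ is split or the local component is a principal series, so $B'_v$ is split. At a prime dividing $N^-$, the transfer to the division algebra is an unramified quadratic character of the reduced norm. It is trivial on $K_v^\times$, as is $\omega_v$, so $B'_v$ is the division algebra. At infinity, $B'_v$ is split if and only if the weight $2j$ occurs in the discrete series of weight $k$. Hence
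\begin{equation}\label{sign}
\epsilon(V_{f,\chi})=+1\iff|j|\geq k/2,
\end{equation}
and in this case $B'=B$.

\subsection{A test vector}

Suppose that $j\geq k/2$, and put $i=j-k/2$. Up to a constant, $\beta_i(\varphi)$ is the $i$-th Maass--Shimura derivative of $F_\varphi$ at $P$. In other words, it is the value at the identity of the vector of $\pi$ with finite part $\varphi$ and weight $k+2i$ at infinity. Moreover $\beta_i(a\varphi)=\chi_0(a)\beta_i(\varphi)$ for $a\in K^\times$. So the period in Theorem \ref{wald} is non-zero if and only if the following functional is:
\[
\mathcal P(\varphi)=\int_{K^\times\backslash\bT}\beta_i(a\varphi)\,\chi_0(a)^{-1}\,da .
\]
Fix $n\geq1$ such that $\varepsilon$ is defined modulo $p^n$. For $f$ ordinary, put
\[
\hat\varepsilon(b)=\sum_{a\in(\Z/p^n)^\times}\varepsilon(a)\zeta_n^{-ab},\qquad\varphi_\varepsilon=\sum_{b\bmod p^n}\hat\varepsilon(b)\,u_bd^n\varphi_\alpha .
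\]

\begin{lem}\label{test}
The subgroup $\diag(\Z_p^\times,1)$ acts on $\varphi_\varepsilon$ by $\chi_0$. If $L(f,\chi,k/2)\neq0$, there is $\varphi^p\in\Pi^p$ with $\mathcal P(\varphi^p\otimes\varphi_\varepsilon)\neq0$.
\end{lem}

\begin{proof}
Use the Kirillov model for the additive character sending $p^{-m}$ to $\zeta_m$. There $\varphi_\alpha$ is supported in $\Z_p$, and it is a non-zero constant on $\Z_p^\times$. Since $u_bd^n=d^nu_{b/p^n}$, Fourier inversion shows that $\varphi_\varepsilon$ is a non-zero multiple of $d^n\cdot(\varepsilon\mathbf 1_{\Z_p^\times})$. This gives the first claim.

By Theorem \ref{wald}, we can choose $\varphi^p$ such that $\mathcal P(\varphi^p\otimes\,\cdot\,)$ is non-zero. This functional is $\chi_0$-equivariant for the diagonal torus. It cannot factor through the Jacquet module, because $\pi_p$ is tempered and so the characters of that module are not unitary. It is therefore non-zero on $C_c^\infty(\Q_p^\times)$, where it must be a multiple of integration against $\chi_0^{-1}$. In particular, it does not kill $\varphi_\varepsilon$.
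\end{proof}

\section{Heegner classes}

Put $T_\chi=T\otimes\chi^{-1}$. In each of two cases we define a ring class field $H$ and a class $y\in H^1(H,T_\chi)$, and we set
\[
z=\Cor_{H/K}\,y .
\]

\subsection{The case $j\geq k/2$}\label{twist}

Let $f$ be ordinary and let $\varphi=\varphi^p\otimes\varphi_\alpha$. Take a level $U$ that is Iwahori at $p$ and so small that $\hat\chi$ is trivial on $U^p\cap\bT$. Let $H$ be the class field with group $K^\times\backslash\bT/(U\cap\bT)$. It is unramified at $p$. By neatness, $\rho$ lifts on $G_H$ to a surjection onto $U\cap\bT$. Write its $p$-component as $\diag(\nu,1)$. Then $\nu=\cyc$ on $G_E$. On $G_H$ we have
\[
\chi=\nu^r\cdot(\eta\circ\nu),\qquad\text{where }\eta(a)=a^{j-r}\varepsilon(a).
\]

Let $H_n$ be the field cut out by $\nu$ modulo $p^n$, and put $x_n=Pu_1d^n$. The group $G_{H_n}$ acts on $x_n$ through the matrices $\left(\begin{smallmatrix}\nu&(\nu-1)/p^n\\0&1\end{smallmatrix}\right)$ at $p$. By \eqref{up}, the classes
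\[
\alpha^{-n}\varphi[x_n]\in H^1(H_n,T\otimes\nu^{-r}),\qquad n\geq1,
\]
are norm-compatible. Modulo a given power of $p$, and for $n$ large, $T\otimes\nu^{-r}$ and $T_\chi$ are the same $G_{H_n}$-module. We may therefore form the Soul\'e twist
\[
y=y(\varphi):=\lim_{n\to\infty}\Cor_{H_n/H}\bigl(\alpha^{-n}\varphi[x_n]\bigr)\in H^1(H,T_\chi).
\]
After inverting $p$, this is linear in $\varphi^p$ and compatible with shrinking $U^p$.

By weak approximation, each element of $\Gal(H/K)$ has a lift $\sigma$ such that $\rho(\sigma)$ is represented by some $a\in\bT^p$. Then $\sigma x_n=x_na$, and so
\begin{equation}\label{conj}
\sigma\cdot y(\varphi)=\chi_0(a)^{-1}\,y(a\varphi).
\end{equation}

\subsection{The case $|j|<k/2$}\label{cycles}

This case is needed only for Theorem 2. Let $\varphi\in\Pi$, let $x_0\in P\bG$ be a CM point, and let $H$ be a ring class field over which the image of $x_0$ in $X_U$ is defined. Given a $G_H$-equivariant map $\mathrm{pr}:L\to\OO\otimes\chi^{-1}$, we put $y=\mathrm{pr}(\varphi(x_0))$.

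Up to a non-zero scalar, the class $z_{\chi^{-1}}$ of \cite[\S\S5.6--5.9, \S6.5]{M} is a class $z$ of this kind. Let us recall its definition. One starts from a generalized Heegner cycle, which is a projection of a power of the graph of an isogeny. It is supported in the fibre of a generalized Kuga--Sato variety above a CM point $x_0$. Its class in that fibre is an invariant element $\delta\in L_{x_0}\otimes\mathcal S$, where $\mathcal S$ is a twisted symmetric power of the Tate module of a fixed CM curve. Its Abel--Jacobi image is the Gysin image of $\delta$ in
\[
H^2_c(X_{U,H},L(1)\otimes\mathcal S)=H^1\bigl(H,H^1_c(X_{U,\overline\Q},L(1))\otimes\mathcal S\bigr),
\]
with $p$ inverted; see \cite[\S3]{BDP} and \cite[\S6]{Br}. One then projects $H^1_c$ to $V$, projects $\mathcal S$ to $\chi^{-1}$, and takes the trace to $K$.

By Poincar\'e duality, the projection to $V$ is the cup product with some $\varphi\in\Pi$. By the projection formula, it sends the Gysin image of $\delta$ to the contraction of $\pm\delta$ with $\varphi(x_0)$. The projection of $\mathcal S$ turns this into $\mathrm{pr}(\varphi(x_0))$ for some $\mathrm{pr}$. Shrinking $U^p$ and enlarging $H$ only change the trace by a non-zero scalar. From now on we use these data.

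\subsection{Compatibility properties}

Enlarge $S$ so that the $S$-class group of $K$ is trivial, and so that $K$, $\chi$, $H$, $U$, the embedding $K\subset B$ and the point $x_0$ are unramified outside $S$. For $\ell\notin S$ inert in $K$, put $g_\ell=\diag(\ell,1)\in\bG_\ell$. For a square-free product $m$ of such primes, put $g_m=\prod_{\ell\mid m}g_\ell$. Translating the CM points by $g_m$ in either construction gives a class
\[
y(m)\in H^1(H(m),T_\chi),
\]
where $H(m)$ is the compositum of $H$ and the field of definition of $Pg_m$ (respectively, of $x_0g_m$). The inertia group at $\ell$ acts through $(\OO_K\otimes\Z_\ell)^\times/\Z_\ell^\times$, which permutes $Ug_\ell U/U$ transitively. So $H(m\ell)/H(m)$ has degree $\ell+1$ and is totally ramified at $\ell$.

If $\Fr\in G_\Q$ is a Frobenius element at an inert prime $\ell$, then $\Fr^2$ acts trivially on all ring class fields, since these are dihedral over $\Q$. An unramified local class is determined by its value at $\Fr^2$ in $T/(\Fr^2-1)T$.

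\begin{prop}\label{euler}
\begin{enumerate}
\item The class $y(m)$ is unramified outside $S$.
\item $\Cor_{H(m\ell)/H(m)}\,y(m\ell)=a_\ell\,y(m)$.
\item For every $\sigma\in G_K$ we have $(\sigma y(m\ell))(\Fr^2)=\Fr\cdot(\sigma y(m))(\Fr^2)$.
\item If $|j|<k/2$, then $y(m)$ lies in $H^1_f$ at all places above $p$.
\end{enumerate}
\end{prop}

\begin{proof}
CM points extend to the smooth model over $\Z[1/S]$, on which $\varphi$ is defined. This gives (1). Part (2) is \eqref{hecke}.

For (3), let $x'$ be any point with CM by $K$. Its reduction at $\ell$ is supersingular, so every $\ell$-isogeny reduces to Frobenius. Thus $x'g_\ell$ and $\Fr(x')$ have the same reduction, including the level structures away from $\ell$. It follows that
\[
\varphi(x'g_\ell)(\Fr^2)=\Fr\cdot\varphi(x')(\Fr^2),
\]
where $\Fr$ acts on $T$ only and $\Fr^2$ acts trivially on $L$. Modulo any power of $p$, the two classes in (3) are obtained from the classes $\varphi(x'g_\ell)$ and $\varphi(x')$ by the same linear operations, and these commute with $\Fr$.

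For (4), the computation of \S\ref{cycles} shows that $y(m)$ comes from the Abel--Jacobi image of a cycle, attached to the graph of an isogeny to $x_0g_m$. For smooth projective varieties with potentially good reduction at $p$, such images lie in $H^1_f$ \cite[Theorem 3.1]{Ne}.
\end{proof}

\section{Reciprocity law and Selmer groups}

\subsection{Reciprocity law}

\begin{teor}\label{rec}
Let $f$ be $p$-ordinary and let $j\geq k/2$. In cohomology with coefficients in $V\otimes\chi^{-1}$:
\begin{enumerate}
\item at every place above $\p$, each class $y(m)$ comes from $V^+\otimes\chi^{-1}$;
\item if $\mathcal P(\varphi^p\otimes\varphi_\varepsilon)\neq0$, then $\loc_\p z\neq0$.
\end{enumerate}
\end{teor}

\begin{proof}
Put $\mathcal U=\varprojlim_nH^1(E_n,\OO(1))$, and let
\[
\mathrm{sp}:\mathcal U\longrightarrow H^1(E,\OO(1)\otimes\eta^{-1})=H^1(E,T^+\otimes\chi^{-1})
\]
be the twisting map. The point $xd^n$ specializes to $x_n$ at $t_n=\zeta_n$, and $H_n\otimes_HE=E_n$. So Proposition \ref{disc}(1) shows that, for any $\varphi^p$ and after scaling, the restriction of $y(\varphi)$ to $E$ is the image of $\mathrm{sp}\bigl((g_n(\zeta_n))_n\bigr)$.

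The quotient $(V/V^+)\otimes\chi^{-1}$ has no inertia invariants, so its cohomology injects into that of $E$. Since $y(m)=y(g_m\varphi)$, part (1) follows at the place given by our embedding. It follows at the other places by \eqref{conj}.

For (2), put $\varphi'=\sum_a\chi_0(a)^{-1}a\varphi$, where $a\in\bT^p$ runs over representatives of $\Gal(H/K)$. By \eqref{conj}, $z$ restricts to $y(\varphi')$. Let $(g_n)$ now be the sequence attached to $\varphi'$. With $i$ and $n$ as in \S4.2, define an $\OO$-linear functional on $(1+\m_n)\otimes\OO$ by
\[
J(g)=\sum_{b\bmod p^n}\hat\varepsilon(b)\,(\theta^{i+1}\log g)(\zeta_n^b).
\]
By the first assertion of Lemma \ref{test}, the period $\mathcal P(\varphi^p\otimes\varphi_\varepsilon)$ is a positive multiple of $\sum_b\hat\varepsilon(b)\beta_i(u_bd^n\varphi')$. Hence $J(g_n)\neq0$, by Proposition \ref{disc}(2).

By Theorem \ref{coleman}, we may view $J$ as a functional on the part of $\mathcal U$ of valuation zero. Since $\hat\varepsilon(b\gamma^{-1})=\varepsilon(\gamma)\hat\varepsilon(b)$, we have
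\[
J\bigl(g(t_n^\gamma)\bigr)=\gamma^{i+1}\varepsilon(\gamma)J(g)=\eta(\gamma)J(g).
\]
The kernel of $\eta:\OO[[\Z_p^\times]]\to\OO$ is generated by the non-zero-divisor $\gamma-\eta(\gamma)$. By Shapiro's lemma and the long exact sequence, $\ker(\mathrm{sp})=(\gamma-\eta(\gamma))\,\mathcal U$.

Suppose that $\loc_\p z=0$. As $(V/V^+)\otimes\chi^{-1}$ has no $G_E$-invariants, a non-zero multiple of $(g_n(\zeta_n))_n$ lies in $\ker(\mathrm{sp})$. Write it as $(\gamma-\eta(\gamma))\mathbf u$. Since $\eta(\gamma)\neq1$, the element $\mathbf u$ has valuation zero. Applying $J$ gives $J(g_n)=0$, a contradiction.
\end{proof}

\subsection{Kolyvagin's derivative classes}

We return to the two cases of \S5 together. Let $K_\infty$ be the extension of $K$ generated by the field cut out by $V\oplus\chi$ and by the $p$-power roots of the $S$-units of $K$. It is Galois over $\Q$ and unramified outside $S$. Put $\mathcal G=G_{K_\infty}$.

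Let $q>1$ be a power of $p$. We call $\ell\notin S$ \emph{admissible} if it has a Frobenius element $\Fr$ that agrees with $\tau$ on $K$, on $T/q$, on the field cut out by $\chi$ modulo $q$, and on the $q$-th roots of the $S$-units. Then $\lambda=\ell\OO_K$ is prime, $q$ divides $\ell+1$ and $a_\ell$, and the $S$-units are $q$-th powers modulo $\lambda$.

Because the $S$-class group is trivial, a surjection $(\OO_K/\lambda)^\times\to\Z/q$ defines a cyclic extension $K(\ell)/K$ of degree $q$. It is totally ramified at $\lambda$, unramified elsewhere, and \emph{split at every place above $S$}. As $p\nmid\ell-1$, it is a ring class extension, and it lies in $H(\ell)$. Fix an inertia element $\sigma_\ell$ whose image $\delta_\ell$ generates $\Delta_\ell=\Gal(K(\ell)/K)$.

Let $m$ be a product of at most two distinct admissible primes. Let $K(m)$ be the corresponding compositum, with group $\Delta_m$. By Shapiro's lemma we have classes
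\[
Y(m):=\Cor_{H(m)/K(m)}\,y(m)\in H^1(K,T_\chi[\Delta_m]),\qquad Y(1)=z .
\]
By Proposition \ref{euler}(2), the projection $\Delta_{m\ell}\to\Delta_m$ sends $Y(m\ell)$ to $a_\ell Y(m)$. We choose cocycles for which this holds exactly. For $Y(\ell)$, it suffices to subtract a coboundary. For $Y(\ell_1\ell_2)$, the two corrections are coboundaries of elements of $T_\chi[\Delta_{\ell_1}]$ and $T_\chi[\Delta_{\ell_2}]$. These have the same augmentation, because $T_\chi^{G_K}=0$, so they have a common lift.

Define $D_\ell(\sum_av_a\delta_\ell^a)=\sum_aa\,v_a$ modulo $q$, and $D_m=\prod_{\ell\mid m}D_\ell$. The map $D_\ell$ is $\Delta_\ell$-invariant on elements whose augmentation is divisible by $q$. Since $q\mid a_\ell$, we obtain a cocycle
\[
\kappa(m):=D_mY(m):G_K\longrightarrow T_\chi/q .
\]

\begin{lem}\label{local}
\begin{enumerate}
\item The cocycle $\kappa(m)$ is unramified outside $S$ and $m$.
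\item At a place $v$ above $S$, it is the reduction of a $\Z$-linear combination of the localizations of $Y(m)$ at the places of $K(m)$ above $v$.
\item If $\Fr$ is a Frobenius element at $\ell$, then $\kappa(m\ell)(\sigma_\ell)=\Fr\cdot\kappa(m)(\Fr^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Proposition \ref{euler}(1). Part (2) holds because $v$ splits in $K(m)$, so that each coefficient of $Y(m)$ is a cocycle on $G_{K_v}$.

For (3), put $T'=T_\chi[\Delta_m]$. The group $G_{K_\lambda}$ acts on $T'$ through its action on $T$. Put $c=Y(m)(\Fr^2)\in T'$, and let $N_\ell$ be the sum of the elements of $\Delta_\ell$. Sum Proposition \ref{euler}(3) over $\Gal(H(m\ell)/K(m\ell))$. This group surjects onto $\Gal(H(m)/K(m))$ with kernel of order $(\ell+1)/q$. We find that, on $G_{K_\lambda}$,
\[
Y(m\ell)=N_\ell Z+\partial\xi .
\]
Here $\xi\in T'[\Delta_\ell]$, and $Z$ is the unramified cocycle with values in $T'$ such that $Z(\Fr^2)=\frac{\ell+1}{q}\Fr\,c$.

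Let $\xi_0\in T'$ be the augmentation of $\xi$. Projecting to $T'$ and evaluating at $\Fr^2$ gives
\[
(\Fr^2-1)\xi_0=\bigl(a_\ell-(\ell+1)\Fr\bigr)c=(\Fr^2-1)(\Fr-a_\ell)c,
\]
where the second equality uses $\Fr^2-a_\ell\Fr+\ell=0$. By (V2), $\Fr^2-1$ is injective, so $\xi_0\equiv\Fr\,c$ modulo $q$. On the other hand,
\[
D_\ell Y(m\ell)(\sigma_\ell)=D_\ell\bigl((\delta_\ell-1)\xi\bigr)=\xi_0 .
\]
Now apply $D_m$.
\end{proof}

\subsection{The Euler system method}

Let $\mathcal S^\perp\subset H^1(K,V\otimes\chi)$ consist of the classes that are unramified outside $S$ and, at each $v\mid p$, orthogonal to the localizations of all the $Y(m)$. Let $s\in\mathcal S^\perp$, scaled so as to be a cocycle with values in $T\otimes\chi$.

The local Tate pairings of $s$ with $\kappa(m\ell)$ sum to zero in $\OO/q$. The terms away from $m\ell$ vanish, by Lemma \ref{local}(1), Lemma \ref{local}(2) and (V2). Up to a unit, the term at $\lambda$ is $\langle s(\Fr^2),\kappa(m\ell)(\sigma_\ell)\rangle$. Therefore, \emph{if $s$ is locally trivial modulo $q$ at the primes dividing $m$}, then
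\begin{equation}\label{duality}
\bigl\langle s(\Fr^2),\ \Fr\cdot\kappa(m)(\Fr^2)\bigr\rangle\equiv0\pmod q .
\end{equation}

Write $g^\tau=\tau g\tau$. For a cocycle $s$, put $s^\tau(g)=\tau s(g^\tau)$, with $\tau$ acting on $V$. This operation exchanges $V\otimes\chi$ and $V\otimes\chi^{-1}$. Let $g\in\mathcal G$. By \v Cebotarev's theorem, there are infinitely many admissible primes for which $\Fr$ agrees with $\tau g$ on any given finite Galois extension of $\Q$. Then $\Fr^2$ agrees there with $g^\tau g$. Taking $m=1$ in \eqref{duality} and letting $q$ grow, we get
\begin{equation}\label{one}
\bigl\langle s(g)+\tau s^\tau(g),\ z^\tau(g)+\tau z(g)\bigr\rangle=0\qquad\text{for all }g\in\mathcal G .
\end{equation}

\begin{lem}\label{span}
Take $a$ independent classes in $H^1(K,V\otimes\chi)$ and, if $\chi^2\neq1$, also $b$ independent classes in $H^1(K,V\otimes\chi^{-1})$. Their joint values at the elements of $\mathcal G$ span $V^{a+b}$ over $F$.
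\end{lem}

\begin{proof}
Let $V'=V\otimes\chi^{\pm1}$. The image of $G_K$ on $V\oplus\chi$ is a $p$-adic Lie group with reductive Lie algebra. This algebra acts semisimply on $V'$, without invariants. So the Lie algebra, and hence the group, has trivial $H^1$ with coefficients in $V'$. The kernel of the map from $\Gal(K_\infty/K)$ to this group embeds in a sum of copies of $\Z_p(1)$. By (V1), it has no non-zero equivariant map to $V'$. Thus restriction to $\mathcal G$ is injective on $H^1(K,V')$.

The span in the statement is $G_K$-stable. If it were proper, then (V1) and Schur's lemma would give a linear relation on $\mathcal G$ among the classes of one of the two families.
\end{proof}

\begin{prop}\label{rankone}
If $\chi^2\neq1$ and $z\neq0$ in $H^1(K,V\otimes\chi^{-1})$, then $\mathcal S^\perp\subset F\cdot z^\tau$.
\end{prop}

\begin{proof}
Suppose that $s\in\mathcal S^\perp$ and $z^\tau$ are independent. Then so are $s^\tau$ and $z$. By Lemma \ref{span}, the values of $(s,s^\tau,z^\tau,z)$ on $\mathcal G$ form an additive subgroup that spans $V^4$. By \eqref{one}, the non-zero quadratic form $\langle v_1+\tau v_2,v_3+\tau v_4\rangle$ vanishes on this subgroup. By polarization it vanishes on the span, which is absurd.
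\end{proof}

\subsection{Results on Selmer groups}

\begin{proof}[Proof of Theorem 1]
By \eqref{sign} we have $|j|\geq k/2$. Replacing $\chi$ by $\chi^{-1}$ if necessary, assume that $j\geq k/2$. Choose $\varphi^p$ as in Lemma \ref{test}. By Theorem \ref{rec}, $\loc_\p z$ is non-zero and lies in $H^1(K_\p,V^+\otimes\chi^{-1})$. This space is a line, by (V2) and the local Euler characteristic formula. So all localizations of the $Y(m)$ above $\p$ are multiples of $\loc_\p z$.

Let $s\in\Sel(K,V\otimes\chi)$. The Hodge--Tate weights of $V\otimes\chi$ at $\pb$ are $k/2-j$ and $1-k/2-j$. Neither is positive, so $\loc_{\pb}s=0$ by (V2). The local pairings of $s$ with $z$ sum to zero, and only the one at $\p$ can be non-zero. Hence $s$ is orthogonal to $\loc_\p z$, and so $s\in\mathcal S^\perp$.

By Proposition \ref{rankone}, $s$ is a multiple of $z^\tau$. But $\loc_{\pb}z^\tau$ is the conjugate of $\loc_\p z$, so it is non-zero, while $\loc_{\pb}s=0$. Therefore $s=0$.
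\end{proof}

\begin{proof}[Proof of Theorem 2]
By \eqref{sign} we have $|j|<k/2$. Exchanging $\chi$ and $\chi^{-1}$, we must show that the non-zero class $z$ of \S\ref{cycles} spans $\Sel(K,V\otimes\chi^{-1})$. By Proposition \ref{euler}(4) and (V2), $z$ belongs to this group and $\Sel(K,V\otimes\chi)\subset\mathcal S^\perp$. If $\chi^2\neq1$, we conclude by applying $\tau$ to Proposition \ref{rankone}.

Suppose that $\chi^2=1$, and extend $\chi$ to $G_\Q$ by $\chi(\tau)=1$. The two eigenlines of $\tau$ on $V$ pair non-trivially with each other. Choose a sign $\mu$ such that the component $z^\mu$ of $z$ in the $\mu$-eigenspace of $\tau$ is non-zero. For a Selmer class $s$ with $s^\tau=-\mu s$, equation \eqref{one} becomes
\[
\bigl\langle(1-\mu\tau)s(g),\ (1+\mu\tau)z^\mu(g)\bigr\rangle=0 .
\]
If $s\neq0$, then $s$ and $z^\mu$ are independent, and Lemma \ref{span} gives a contradiction as before. So $\tau$ acts by $\mu$ on the whole Selmer group.

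By Lemma \ref{span}, we can choose $g_1\in\mathcal G$ such that
\[
v_1:=z(g_1^\tau g_1)=(1+\mu\tau)z(g_1)\neq0 .
\]
Let $s$ be a Selmer class. Its value at $g_1^\tau g_1$ lies on the same eigenline as $v_1$. After subtracting a multiple of $z$, we may assume that this value is zero. It remains to show that $s=0$.

Given $q$, choose an admissible prime $\ell_1$ whose Frobenius $\Fr_1$ agrees with $\tau g_1$ on the fields cut out by $s$ and $z$ modulo $q$. Then $s$ is locally trivial modulo $q$ at $\ell_1$. Put $\kappa=\kappa(\ell_1)$ and $\sigma=\sigma_{\ell_1}\in\mathcal G$. By Lemma \ref{local}(3), $\kappa(\sigma)\equiv\mu v_1$. The restriction of $\kappa$ to $\mathcal G$ is a $G_K$-equivariant homomorphism, and $\tau\Fr_1^{-1}$ acts trivially on $T_\chi/q$. Hence
\[
\kappa(\sigma^\tau)=\kappa(\Fr_1\sigma\Fr_1^{-1})=\ell_1\kappa(\sigma)=-\kappa(\sigma).
\]
Applying \eqref{duality} with $m=\ell_1$, and \v Cebotarev's theorem again, we get
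\[
\bigl\langle s(g^\tau g),\ \tau\kappa(g^\tau g)\bigr\rangle\equiv0\pmod q\qquad\text{for all }g\in\mathcal G .
\]
Replace $g$ by $gh\sigma h^{-1}$, with $h\in G_K$. This leaves $s(g^\tau g)$ unchanged, because $s$ is unramified at $\ell_1$. It adds $(h-h^\tau)\kappa(\sigma)\equiv\mu(1-\mu\tau)hv_1$ to $\kappa(g^\tau g)$. Subtracting the two congruences and letting $q$ grow, we find
\[
\bigl\langle(1+\mu\tau)s(g),\ (1-\mu\tau)hv_1\bigr\rangle=0\qquad\text{for all }g\in\mathcal G,\ h\in G_K .
\]
By (V1), the vectors $hv_1$ span $V$. Hence $(1+\mu\tau)s(g)=0$ for all $g\in\mathcal G$, and Lemma \ref{span} gives $s=0$.
\end{proof}

\end{document}
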